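\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\cone}{\mathfrak{c}}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Legendrian non-squeezing via Tamarkin's morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
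We give a short proof of Kilgore's non-squeezing theorem for Legendrian lifts of Lagrangians to \(S^1\times\C^n\), and extend it to monotone Clifford tori of every dimension. After taking a product with a torus, each of the Legendrians in question carries an explicit sheaf. Tamarkin's morphism for this sheaf is non-zero just short of a full turn of the circle. This property survives Legendrian isotopy, and it fails inside the cylinder.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Gromov's non-squeezing theorem \cite{Gro85} has a Lagrangian counterpart, due to Sikorav \cite{Sik91}. If the periods of \(\lambda\) on a closed Lagrangian \(L\subset(\C^n,d\lambda)\) lie in \(A\Z\), then \(L\) does not fit in \(D(A)\times\C^{n-1}\), where \(D(A)\) is the open disk of area \(A\). It also has a contact counterpart, due to Eliashberg--Kim--Polterovich \cite{EKP06}, which takes place in the pre-quantization
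\[ \widehat{\C^n}=(S^1\times\C^n,\ \ker(dt+\lambda)),\qquad S^1=\R/\Z. \]
This article concerns a statement which combines the two.

When its periods are integers, \(L\) lifts to a Legendrian in \(\widehat{\C^n}\). One can ask whether this lift is Legendrian isotopic into \(\widehat Z(A)=S^1\times D(A)\times\C^{n-1}\). Sikorav's theorem does not decide the matter, because the projection to \(\C^n\) may acquire double points along the way. Dimitroglou Rizell--Sullivan \cite{DRS22} obtained non-squeezing in dimension three, and Kilgore \cite[Theorem 1.1]{Kil24} proved it for several families of Lagrangians in all dimensions. We prove the following form of Kilgore's theorem.

\begin{theorem}\label{thm:main}
Let \(A\in\N\), and let \(A_1,\dots,A_k\) be positive integer multiples of \(A\). Suppose \(L\subset\C^n\) is obtained from the Clifford torus \(T^k_{cl}(A_1,\dots,A_k)\) by a finite, possibly empty, sequence of suspensions and Hamiltonian isotopies. Then no Legendrian lift of \(L\) to \(\widehat{\C^n}\) is Legendrian isotopic into \(\widehat Z(A)\). In particular, this holds for:
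\begin{itemize}
\item an embedded loop enclosing area \(A\), the torus \(T^2_{cl}(A,A)\), and the monotone twist tori obtained from either of them;
\item the Maslov-2 resolution of the Whitney sphere with monotonicity constant \(A\);
\item the tori \(T^n_{cl}(A_1,\dots,A_n)\) with \(A_1=A\) and every \(A_j\in A\Z\).
\end{itemize}
\end{theorem}

Here \(T^k_{cl}(A_1,\dots,A_k)\) is the product of the circles \(\partial D(A_j)\), and suspension is recalled in Section~\ref{sec:susp-def}. The three items contain every case of Kilgore's theorem. The last also includes \(T^n_{cl}(A,\dots,A)\) for \(n\geq3\), which is not treated there.

The proof in \cite{Kil24} compares the numbers of objects in two categories of microsheaves, attached to two Weinstein fillings. The comparison is made by decomposing objects near the singularities of a generic front, and gluing local lifts by \(\infty\)-categorical descent. We work instead with one complex of sheaves on Euclidean space and one morphism. Beyond the elementary properties of the microsupport, we use two general results: the microlocal cut-off lemma \cite{KS90} and the isotopy theorem of Guillermou--Kashiwara--Schapira \cite{GKS12}.

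To state the obstruction, put \(Y^n_A=\R/A\Z\times\C^n\). We say that a Legendrian \(\Lambda\subset Y_A^n\) \emph{carries a sheaf} if some non-zero complex of sheaves on \(\R^n_x\times\R_t\), vanishing for large \(|x|\), is microsupported on the pre-image of \(\Lambda\) in \(\R\times\C^n\) (Definition~\ref{def:carries}).

\begin{theorem}\label{thm:obstruction}
Let \(\Lambda\subset Y^n_A\) be a closed Legendrian which projects injectively to \(\C^n\) and carries a sheaf. Then \(\Lambda\) is not Legendrian isotopic into \(\R/A\Z\times D(A)\times\C^{n-1}\).
\end{theorem}

The reason is as follows. Such a sheaf \(F\) comes with Tamarkin's morphisms \(\tau_a:F\to T_aF\) to its translates in \(t\), and \(\tau_a\neq0\) for small \(a>0\). As \(a\) and \(\Lambda\) vary, \(\tau_a\) stays non-zero for as long as \(\Lambda\) is disjoint from its translate \(T_a\Lambda\). By injectivity we may first increase \(a\) to \(A-\epsilon\). On \(Y^n_A\), translation by \(A-\epsilon\) is the same as the small push-off by \(-\epsilon\), so we may then follow any given Legendrian isotopy. Inside the cylinder, however, \(\tau_{A-\epsilon}\) factors through a sheaf whose support is disjoint from that of \(F\).

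Theorem~\ref{thm:obstruction} does not apply directly to the Lagrangians of Theorem~\ref{thm:main}: already the lift of a circle carries no sheaf (compare \cite[\S9.1]{Kil24}). The remedy is to take a product. A squeezing of the lift of \(L\) induces one for \(L\times K\), where \(K\) is the Clifford torus from which \(L\) was built, and on the lift of \(L\times K\) we can write a sheaf down.

\begin{remark}
Several of the ingredients have precedents. The morphisms \(\tau_a\) are due to Tamarkin \cite{Tam18}. Guillermou \cite[Part 6]{Gui23} combined them with the cut-off lemma to prove symplectic non-squeezing theorems; this is the argument closest to ours, and Lemma~\ref{lem:small} is a version of his vanishing estimate. Asano--Ike \cite{AI23} used sheaves periodic in \(t\) to bound the displacement energy of rational Lagrangians. That contact isotopies of \(\widehat{\C^n}\) respect integer values of the action is the principle behind \cite{EKP06,San11,Chi17}. The complex of Section~\ref{sec:clifford} imitates a Floer complex whose differential squares to a count of disks \cite{Oh95}, and algebraically it is a tensor product of matrix factorizations; see \cite{IK23,Kuw24} for such curvature in sheaf theory. From \cite[\S9]{Kil24} we take the description of the examples as suspensions, and the passage to a finite cover. The existence of a sheaf for \(T^2_{cl}(1,1)\) is also observed there.
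\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:geom} fixes conventions and treats covers, products and suspensions. Section~\ref{sec:sheaves} states the two results that we quote, and constructs Tamarkin's morphism. Theorem~\ref{thm:obstruction} is proved in Section~\ref{sec:small}. In Section~\ref{sec:nonsqueezing} we build the required sheaves and deduce Theorem~\ref{thm:main}.

\section{Geometric preliminaries}\label{sec:geom}
All Legendrians are closed and embedded, but possibly disconnected. Lagrangians in \(\C^n\) are closed, embedded and connected. A Legendrian isotopy \((\Lambda_s)_{s\in\R}\) is understood to be constant for large \(|s|\).

\subsection{Pre-quantizations and lifts}
We identify \(\C^n\) with \(T^*\R^n\), using Euclidean coordinates \((x_j,p_j)\) on the \(j\)-th factor, and take \(\lambda=p\,dx=\sum p_j\,dx_j\). The choice of primitive is immaterial: the map \((t,z)\mapsto(t+f(z),z)\) pulls \(dt+\lambda\) back to \(dt+\lambda+df\), and commutes with the projection to \(\C^n\).

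For \(A>0\), equip \(Y^n_A=\R/A\Z\times\C^n\) with the contact form \(dt+\lambda\), so that \(Y^n_1=\widehat{\C^n}\). Write \(T_c\) for translation by \(c\) in \(t\). A Legendrian in \(Y^n_A\) is \emph{squeezable} if it is Legendrian isotopic into \(\R/A\Z\times D(A)\times\C^{n-1}\).

Call a Lagrangian \(L\) \emph{\(A\)-integral} if the periods of \(\lambda|_L\) lie in \(A\Z\). Its Legendrian lifts to \(Y^n_A\) are then the graphs of the functions \(t_0-\int\lambda:L\to\R/A\Z\), and they are translates of one another. A Hamiltonian isotopy \(\varphi_s\) of \(\C^n\) satisfies \(\varphi_s^*\lambda=\lambda+df_s\) with \(f_0=0\), and so lifts to the contact isotopy \((t,z)\mapsto(t-f_s(z),\varphi_s(z))\) of \(Y^n_A\).

\subsection{Covers and products}
\begin{lemma}\label{lem:product}
Let \(A\in\N\), and let \(L\subset\C^n\) and \(K\subset\C^k\) be \(A\)-integral Lagrangians. If a lift of \(L\) to \(\widehat{\C^n}\) is Legendrian isotopic into \(\widehat Z(A)\), then a lift of \(L\times K\) to \(Y^{n+k}_A\) is squeezable.
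\end{lemma}

\begin{proof}
The given lift is the image of a lift to \(Y^n_A\) under the covering \(Y^n_A\to Y^n_1\). By homotopy lifting, the isotopy is covered by a family of Legendrian maps \((t_s,z_s):L\to Y_A^n\). These are embeddings, because their projections to \(Y_1^n\) are. Let \(t':K\to\R/A\Z\) define a lift of \(K\), and consider the Legendrian maps
\[ L\times K\to Y_A^{n+k},\qquad (l,w)\mapsto\bigl(t_s(l)+t'(w),\ z_s(l),\ w\bigr). \]
Each is a product of embeddings followed by a shear in \(t\), and hence an embedding. The family starts at a lift of \(L\times K\), and ends with its first complex coordinate in \(D(A)\).
\end{proof}

\subsection{Suspensions}\label{sec:susp-def}
Let \(M\) be a closed connected manifold and \(\psi:M\times\R^m\to\R^n\) an open embedding. The \emph{suspension} \(\Sigma_\psi L\) of a Lagrangian \(L\subset T^*\R^m\) is the image of \(0_M\times L\) under the cotangent lift \(T^*(M\times\R^m)\to T^*\R^n\) of \(\psi\). Cotangent lifts preserve the tautological form, so \(\Sigma_\psi L\) is \(A\)-integral if \(L\) is. For any Lagrangian \(K\subset T^*\R^k\) we have
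\begin{equation}\label{eq:susp-product}
(\Sigma_\psi L)\times K=\Sigma_{\psi\times\id}(L\times K).
\end{equation}

\section{Sheaves}\label{sec:sheaves}
Let \(\kk=\Z/2\). For a manifold \(X\), let \(\der(X)\) be the unbounded derived category of sheaves of \(\kk\)-vector spaces. The microlocal theory of \cite{KS90} extends to unbounded complexes by \cite{RS18}, and it is presented in that generality in \cite{Gui23}.

\subsection{Microsupport}
The microsupport \(\ms(F)\subset T^*X\) of \(F\in\der(X)\) is the closure of the set of covectors \(df(y)\), where \(f\) is a \(C^1\) function and \(y\) is a point such that
\begin{equation}\label{eq:test}
\bigl(\mathrm R\Gamma_{\{f\geq f(y)\}}F\bigr)_y\neq0.
\end{equation}
We use the following elementary properties \cite[\S\S5.1--5.4]{KS90}.
\begin{itemize}
\item \(\ms(F)\) lies over the support of \(F\). Over an open set where it is contained in the zero section, the cohomology sheaves of \(F\) are locally constant.
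\item The pullback of \(F\) to \(M\times X\) has microsupport \(0_M\times\ms(F)\).
\item For a \(C^1\) function \(g\), the non-zero covectors in \(\ms(\kk_{\{t\geq g(x)\}})\) are the positive multiples of \(dt-dg\) along the graph of \(g\). (This reduces to \(g=0\), since the definition is invariant under \(C^1\) diffeomorphisms.)
\end{itemize}
Write \(\dot T^*X\) for the complement of the zero section. For a closed conic set \(S\subset\dot T^*X\), let \(\der_S(X)\) be the full subcategory of those \(F\) with \(\ms(F)\cap\dot T^*X\subset S\).

We regard \(\R\times\C^n\) as an open subset of the cosphere bundle of \(\R^{n+1}=\R^n_x\times\R_t\), by sending \((t,x,p)\) to the ray through the covector \(dt+p\,dx\) at \((x,t)\). For a Legendrian \(\Lambda\subset Y^n_A\), let \(\cone(\Lambda)\subset\dot T^*\R^{n+1}\) be the union of the rays corresponding to the pre-image of \(\Lambda\) in \(\R\times\C^n\).

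\begin{definition}\label{def:carries}
Let \(\sh_\Lambda\) consist of the objects of \(\der_{\cone(\Lambda)}(\R^{n+1})\) which vanish on \(\{|x|>r\}\) for some \(r\). We say that \(\Lambda\) \emph{carries a sheaf} if \(\sh_\Lambda\) has a non-zero object.
\end{definition}

\subsection{Legendrian isotopies}
The first result that we quote is the following.

\begin{theorem*}[{\cite[Proposition 3.12]{GKS12}, \cite[Corollary 2.1.5]{Gui23}}]
Let \((\Phi_s)_{s\in\R}\) be a Hamiltonian isotopy of \(\dot T^*X\) with \(\Phi_0=\id\), generated by functions \(h_s\) which are homogeneous of degree one. Let \(S\subset\dot T^*X\) be closed and conic, and put
\[ S'=\{(\xi,\,s,\,-h_s(\xi)) : s\in\R,\ \xi\in\Phi_s(S)\}\subset T^*X\times T^*\R. \]
Then, for every \(s\), restriction to \(X\times\{s\}\) is an equivalence \(\der_{S'}(X\times\R)\to\der_{\Phi_s(S)}(X)\).
\end{theorem*}

Let \((\Lambda_s)\) be a Legendrian isotopy in \(Y^n_A\), parametrized by maps \((t_s,x_s,p_s)\). Its \emph{trace} \(\cone(\Lambda_\bullet)\subset\dot T^*(\R^{n+1}\times\R)\) consists of the positive multiples of the covectors
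\begin{equation}\label{eq:trace}
dt+p_s\,dx-(\partial_st_s+p_s\cdot\partial_sx_s)\,ds
\end{equation}
at the points \((x_s,t,s)\) with \(t\equiv t_s \bmod A\).

\begin{corollary}\label{cor:gks}
For every \(s\), restriction is an equivalence
\[ \der_{\cone(\Lambda_\bullet)}(\R^{n+1}\times\R)\to\der_{\cone(\Lambda_s)}(\R^{n+1}),\qquad \mathcal F\mapsto\mathcal F_s. \]
If \(\mathcal F_0\in\sh_{\Lambda_0}\), then \(\mathcal F_s\in\sh_{\Lambda_s}\) for all \(s\). In particular, carrying a sheaf is invariant under Legendrian isotopy.
\end{corollary}

\begin{proof}
Extend \((\Lambda_s)\) to a compactly supported contact isotopy of \(Y^n_A\), and lift this to \(\R\times\C^n\). The lift is supported in a set \(\{|x|+|p|\leq r\}\), which is closed in the cosphere bundle. It therefore extends by the identity, and defines a homogeneous Hamiltonian isotopy \(\Phi_s\) of \(\dot T^*\R^{n+1}\). The Hamiltonian is the tautological form evaluated on \(\partial_s\Phi_s\), so for \(S=\cone(\Lambda_0)\) we get \(S'=\cone(\Lambda_\bullet)\). This proves the first claim. The second holds because \(\mathcal F\) has locally constant cohomology where \(|x|\) is large.
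\end{proof}

\subsection{Tamarkin's morphism}
Let \(V\) be a finite dimensional real vector space, and \(\gamma\subset V\) a closed convex cone containing no line. Let \(V_\gamma\) denote \(V\) with the coarser topology formed by the open sets \(U\) with \(U-\gamma=U\), and let \(\phi:V\to V_\gamma\) be the identity map. Call \(F\in\der(V)\) \emph{\(\gamma\)-positive} if every covector in \(\ms(F)\) is non-negative on \(\gamma\). The second result that we quote is the microlocal cut-off lemma. (Our \(\gamma\) is the opposite of the cone in the references.)

\begin{theorem*}[{\cite[Proposition 5.2.3]{KS90}, \cite[\S3.1]{Gui23}}]
If \(F\) is \(\gamma\)-positive, then the counit \(\phi^{-1}\mathrm R\phi_*F\to F\) is an isomorphism.
\end{theorem*}

Thus a \(\gamma\)-positive \(F\) has a \emph{presentation} \(F\cong\phi^{-1}G\), with \(G\) a complex of sheaves on \(V_\gamma\). For a continuous map \(v:V\to\gamma\), let \(T_vF\) be the inverse image of \(F\) under \(y\mapsto y-v(y)\). Every open set of \(V_\gamma\) which contains \(y\) also contains \(y-v(y)\). Hence there is a morphism
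\[ \tau_v(F):F\to T_vF \]
which sends the germ at \(y\) of a section of \(G\) to the germ of the same section at \(y-v(y)\). This construction is natural in \(G\). Applying naturality to the unit \(G\to\mathrm R\phi_*F\) shows that every presentation gives the same morphism as the one provided by the cut-off lemma.

\begin{lemma}\label{lem:tau}
Let \(F\) be \(\gamma\)-positive.
\begin{enumerate}
\item[(i)] \(\tau_v(F)\) is unchanged if \(\gamma\) is replaced by a smaller cone containing the values of \(v\).
\item[(ii)] If \(W\subset V\) is an affine subspace with \(W+\gamma=W\), and \(F|_W\) is \(\gamma\)-positive, then \(\tau_v(F)|_W=\tau_{v|_W}(F|_W)\).
\item[(iii)] For constant \(v,w\in\gamma\), the morphism \(\tau_{v+w}(F)\) factors as \(F\to T_vF\to T_{v+w}F\).
\item[(iv)] If \(F\neq0\) and \(v\in\gamma\), then \(\tau_{\epsilon v}(F)\neq0\) for all sufficiently small \(\epsilon>0\).
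\end{enumerate}
\end{lemma}

\begin{proof}
By inverse image, a presentation of \(F\) induces one for any smaller cone, and one of \(F|_W\). This gives (i) and (ii). For (iii), move germs from \(y\) to \(y-v\), and then to \(y-v-w\).

For (iv), choose a non-zero class in some \(H^i(G_y)\). Represent it by a cocycle in \(G^i(U)\), where \(U\ni y\) is open in \(V_\gamma\). For small \(\epsilon\) we have \(y+\epsilon v\in U\), and \(\tau_{\epsilon v}(F)\) takes the germ of this cocycle at \(y+\epsilon v\) to its germ at \(y\). So \(\tau_{\epsilon v}(F)\) is non-zero on the cohomology of a stalk.
\end{proof}

When \(v=a\,\partial_t\), for a non-negative number or function \(a\), we write \(\tau_a(F):F\to T_aF\). This is defined for every sheaf microsupported on some \(\cone(\Lambda)\) or \(\cone(\Lambda_\bullet)\), since all the covectors in these sets are positive on \(\partial_t\).

\section{Small Legendrians}\label{sec:small}
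We now prove Theorem~\ref{thm:obstruction}. The size of the cylinder enters only through the next lemma.

\begin{lemma}\label{lem:small}
Suppose the Legendrian \(\Lambda\subset Y^n_A\) lies in \(\{0<x_1<1,\ 0<p_1<a\}\). Then \(\tau_a(F)=0\) for every \(F\in\sh_\Lambda\).
\end{lemma}

\begin{proof}
Choose \(\delta>0\) with \(\delta\leq x_1\leq1-\delta\) on \(\Lambda\). On each of the half-spaces \(\{x_1<\delta\}\) and \(\{x_1>1-\delta\}\), the cohomology of \(F\) is locally constant and vanishes for large \(|x|\). So \(F\) is supported in \(\{\delta\leq x_1\leq1-\delta\}\).

Put \(v=\partial_{x_1}\) and \(w=a\,\partial_t-\partial_{x_1}\). The covector \(dt+p\,dx\) takes the values \(p_1\) and \(a-p_1\) on these vectors, so \(F\) is positive for the cone that they span. Since \(v+w=a\,\partial_t\), Lemma~\ref{lem:tau}(i) and (iii) show that \(\tau_a(F)\) factors through a morphism \(F\to T_vF\). But \(T_vF\) is supported in \(\{x_1\geq1+\delta\}\), and a morphism between complexes with disjoint closed supports is zero.
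\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let \(F\in\sh_\Lambda\) be non-zero, and suppose that \(\Lambda\) is squeezable. By compactness, the squeezed Legendrian projects into a closed disk of area less than \(A\) in the first factor \(\C\). A Hamiltonian isotopy of \(\C\) moves this disk into a rectangle \((0,1)\times(0,b)\) with \(b<A\). Appending its lift, we obtain a Legendrian isotopy \((\Lambda_s)\) with
\[ \Lambda_s=\Lambda\quad(s\leq0),\qquad \Lambda_s=\Lambda_1\subset\{0<x_1<1,\ 0<p_1<b\}\quad(s\geq1). \]

Choose \(0<\epsilon<A-b\) so small that
\begin{equation}\label{eq:eps}
\tau_\epsilon(F)\neq0\qquad\text{and}\qquad\Lambda_s\cap T_{-\epsilon}\Lambda_s=\emptyset\ \text{ for all }s.
\end{equation}
The first condition holds for small \(\epsilon\) by Lemma~\ref{lem:tau}(iv). So does the second, because the \(\Lambda_s\) form a compact family of closed embedded submanifolds to which \(\partial_t\) is nowhere tangent.

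Let \(a:\R\to(0,A)\) be a smooth function equal to \(\epsilon\) for \(s\leq-1\) and to \(A-\epsilon\) for \(s\geq0\). Then \(\Lambda_s\) and \(T_{a(s)}\Lambda_s\) are always disjoint. For \(s\leq0\) this is because \(\Lambda\) projects injectively to \(\C^n\). For \(s\geq0\) it follows from \eqref{eq:eps}, because \(T_{A-\epsilon}=T_{-\epsilon}\) on \(Y^n_A\). Therefore
\[ \Xi_s=\Lambda_s\sqcup T_{a(s)}\Lambda_s \]
is a Legendrian isotopy. Its trace is the union of the traces of its two parts.

By Corollary~\ref{cor:gks}, there is a sheaf \(\mathcal F\) microsupported on \(\cone(\Lambda_\bullet)\) with \(\mathcal F_{-1}\cong F\), and \(\mathcal F_1\in\sh_{\Lambda_1}\). The sheaf \(T_a\mathcal F\) is the pullback of \(\mathcal F\) by the diffeomorphism \((x,t,s)\mapsto(x,t-a(s),s)\). By \eqref{eq:trace}, it is microsupported on the trace of \((T_{a(s)}\Lambda_s)\). Hence
\[ \tau_a(\mathcal F):\mathcal F\to T_a\mathcal F \]
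is a morphism in \(\der_{\cone(\Xi_\bullet)}(\R^{n+1}\times\R)\).

By Lemma~\ref{lem:tau}(ii), its restriction to \(s=1\) is \(\tau_{A-\epsilon}(\mathcal F_1)\). This is zero by Lemma~\ref{lem:small}, as \(b<A-\epsilon\). By Corollary~\ref{cor:gks} applied to \((\Xi_s)\), restriction to \(s=1\) is faithful, so \(\tau_a(\mathcal F)=0\). Restricting to \(s=-1\) now gives \(\tau_\epsilon(F)=0\), contrary to \eqref{eq:eps}.
\end{proof}

\section{Legendrian non-squeezing}\label{sec:nonsqueezing}
It remains to produce sheaves. Fix \(A\), and say that an \(A\)-integral Lagrangian in \(\C^n\) carries a sheaf if one, and hence each, of its lifts to \(Y^n_A\) does.

\subsection{Clifford tori}\label{sec:clifford}
\begin{proposition}\label{prop:clifford}
Let \(K=T^k_{cl}(A_1,\dots,A_k)\) with every \(A_j\in A\Z\). Then \(K\times K\) carries a sheaf.
\end{proposition}

\begin{proof}
Put \(N=2k\) and \(A_{k+j}=A_j\), so that \(K\times K=T^N_{cl}(A_1,\dots,A_N)\). Define \(r_j>0\) by \(\pi r_j^2=A_j\), let \(Q=\prod_j[-r_j,r_j]\), and set
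\[ u_j(x)=\int_{-\infty}^{x_j}\sqrt{\max(r_j^2-y^2,\,0)}\;dy,\qquad x\in\R^N. \]
This is a \(C^1\) function with values in \([0,A_j/2]\). It equals \(0\) for \(x_j\leq-r_j\), and \(A_j/2\) for \(x_j\geq r_j\). Let \(\mathcal G\) be the set of functions
\[ g=c+\sigma_1u_1+\dots+\sigma_Nu_N,\qquad c\in A\Z,\quad\sigma_j\in\{\pm1\}. \]
The function \(g\) determines \(c\) and the signs \(\sigma_j\).

The \(j\)-th circle is lifted by the two arcs \(t=\pm u_j\), \(p_j=\mp\partial u_j/\partial x_j\) over \([-r_j,r_j]\). They close up modulo \(A\), because \(A_j\in A\Z\). Consequently \(K\times K\) has a lift \(\Lambda\) such that \(\cone(\Lambda)\) consists of the positive multiples of the covectors
\begin{equation}\label{eq:torus}
dt-dg\quad\text{at }(x,g(x)),\qquad g\in\mathcal G,\quad x\in Q.
\end{equation}

\emph{The complex.} Define a bijection \(\delta_j:\mathcal G\to\mathcal G\), which reverses the sign \(\sigma_j\), by
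\[ \delta_jg=\begin{cases} g+2u_j&\text{if }\sigma_j=-1,\\ g+A_j-2u_j&\text{if }\sigma_j=+1.\end{cases} \]
These maps commute, and they satisfy \(\delta_jg\geq g\) and \(\delta_j^2g=g+A_j\). The restriction maps \(\kk_{\{t\geq g\}}\to\kk_{\{t\geq\delta_jg\}}\) therefore define commuting endomorphisms \(d_1,\dots,d_N\) of the sheaf
\[ E=\bigoplus_{g\in\mathcal G}\kk_{\{t\geq g(x)\}}, \]
and \(d_j^2\) depends only on the number \(A_j\). Put \(d=d_1+\dots+d_N\). Since we work in characteristic two,
\[ d^2=\sum_{j=1}^k\bigl(d_j^2+d_{k+j}^2\bigr)=0. \]
We will show that the complex
\[ F=\bigl(\cdots\xrightarrow{\ d\ }E\xrightarrow{\ d\ }E\xrightarrow{\ d\ }\cdots\bigr) \]
is a non-zero object of \(\sh_\Lambda\). Note that the stalk \(E_{(x,t)}\) has a basis indexed by those \(g\in\mathcal G\) with \(g(x)\leq t\).

\emph{\(F\) is supported in \(Q\times\R\).} Suppose \(x_j\leq-r_j\), and split \(E_{(x,t)}=E^-\oplus E^+\) according to the sign \(\sigma_j\). Since \(u_j(x)=0\), the map \(d_j:E^-\to E^+\) is an isomorphism. Let \(h\) be its inverse on \(E^+\), and zero on \(E^-\). Then \(d_jh+hd_j=\id\). For \(i\neq j\), the map \(d_i\) preserves \(E^\pm\) and commutes with \(d_j\), so it commutes with \(h\). Hence \(dh+hd=\id\), and \(F_{(x,t)}\) is acyclic. If \(x_j\geq r_j\), then \(A_j-2u_j(x)=0\), and the same argument applies with \(E^+\) and \(E^-\) exchanged.

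\emph{\(F\) is microsupported on \(\cone(\Lambda)\).} On a bounded open set, all but finitely many summands of \(E\) are zero or constant. So the non-zero covectors of \(\ms(E)\) lying over \(Q\times\R\) are the positive multiples of those in \eqref{eq:torus}. By the previous step, it suffices to show that \(\ms(F)\subset\ms(E)\). If the functor in \eqref{eq:test} annihilates \(E\), then it annihilates every bounded complex \(E\to\cdots\to E\). This functor has finite cohomological dimension, so each cohomology group of its value on \(F\) is computed by a sufficiently long complex of that form. It therefore annihilates \(F\) too.

\emph{\(F\) is non-zero.} The vector \((u_1(x),\dots,u_N(x))\) ranges over a box with non-empty interior. We may thus choose \(x\) so that the \(2^N\) numbers \(\sum\sigma_ju_j(x)\) are distinct modulo \(A\). The values \(g(x)\), for \(g\in\mathcal G\), are then distinct and form a discrete set. Let \(t'<t\) be two consecutive values. Since \(\delta_jg\geq g\), the projection \(E_{(x,t)}\to E_{(x,t')}\) commutes with \(d\). It is surjective, with one-dimensional kernel, on which \(d\) must vanish. So the surjection \(F_{(x,t)}\to F_{(x,t')}\) has a kernel which is not acyclic, and these two stalks cannot both be acyclic.
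\end{proof}

\subsection{Suspensions}
\begin{lemma}\label{lem:suspension}
If an \(A\)-integral Lagrangian \(L\subset T^*\R^m\) carries a sheaf, then so does every suspension \(\Sigma_\psi L\).
\end{lemma}

\begin{proof}
Let \(\Lambda\) be a lift of \(L\), and let \(F\in\sh_\Lambda\) be non-zero and supported in \(B\times\R\), with \(B\) compact. Pull \(F\) back to \(M\times\R^m\times\R\), where it is microsupported on \(0_M\times\cone(\Lambda)\). Identify this space with an open subset of \(\R^n\times\R\) by means of \(\psi\times\id\). Then \(0_M\times\cone(\Lambda)\) becomes \(\cone(\Lambda')\) for a lift \(\Lambda'\) of \(\Sigma_\psi L\). The support of our sheaf lies in \(\psi(M\times B)\times\R\), which is closed in \(\R^n\times\R\) and bounded in \(x\). Extension by zero therefore adds no microsupport, and gives a non-zero object of \(\sh_{\Lambda'}\).
\end{proof}

\subsection{Whitney spheres and twist tori}
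\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(K=T^k_{cl}(A_1,\dots,A_k)\). By \eqref{eq:susp-product}, \(L\times K\) is obtained from \(K\times K\) by suspensions and Hamiltonian isotopies. So it carries a sheaf, by Proposition~\ref{prop:clifford}, Lemma~\ref{lem:suspension} and Corollary~\ref{cor:gks}. Its lifts to \(Y_A^{n+k}\) project injectively to \(\C^{n+k}\), so by Theorem~\ref{thm:obstruction} they are not squeezable. By Lemma~\ref{lem:product}, no lift of \(L\) to \(\widehat{\C^n}\) is Legendrian isotopic into \(\widehat Z(A)\).

Finally, we check that the listed Lagrangians have the required form, describing them as in \cite[\S9.3]{Kil24}. For Clifford tori there is nothing to do, and an embedded loop enclosing area \(A\) is Hamiltonian isotopic to \(T^1_{cl}(A)\). Monotone twist tori are produced by repeating Chekanov's twist \cite{Che96} (see also \cite[\S\S3--4]{CS10}), which is suspension along
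\[ \psi:S^1\times\R^m\to\R^{m+1},\qquad \psi(\theta,x)=(e^{x_1}\cos2\pi\theta,\ e^{x_1}\sin2\pi\theta,\ x_2,\dots,x_m). \]
The Maslov-2 resolution of the Whitney sphere is \(\{z\theta: z\in\ell,\ \theta\in S^{n-1}\}\subset\C^n\), where \(\ell\subset\C\) is an embedded loop of area \(A\) in the half-plane \(\{x>0\}\). It is the suspension of a loop of area \(A\) along
\[ \psi:S^{n-1}\times\R\to\R^n,\qquad\psi(\theta,x)=e^x\theta.\qedhere \]
\end{proof}

\end{document}
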